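\documentclass[11pt,oneside]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\PP}{\mathfrak P}
\newcommand{\oW}{\overline W}
\newcommand{\ow}{\overline w}
\newcommand{\err}{\operatorname{err}}
\newcommand{\dist}{\operatorname{dist}}

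\begin{document}
\title{Traces of sets far from powers of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relation $(n,m)\to(a,b)$ means that any $m$ distinct subsets of an $n$-element set leave at least $b$ distinct traces on some $a$-element subset. Let $m(n,s)$ be the largest $m$ with $(n,m)\to(n-1,m-s)$. F\"uredi and Pach asked for the value of $m(s)=\lim_{n\to\infty}m(n,s)/n$. Apart from a few small cases, the answer has been known only when $s$ is very close to a power of two. We solve the problem asymptotically for all $s$, giving an explicit formula for $m(s)$ with error $o(s/\log^3s)$. Its first term is $2s/\log_2 s$, and its second term involves the nowhere differentiable Takagi function. For every fixed $q$ we determine $m(q2^k-1)$ up to an additive error which tends to zero as $k\to\infty$. We also obtain exact values midway between powers of two: for all large $k$,
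\[
m(3\cdot2^k-1)=\frac{(6k+10)2^k-2k-4}{(k+1)(k+3)}.
\]
\end{abstract}

\maketitle

\section{Introduction}

The \emph{trace} of a family $\F\subseteq2^V$ on a set $T\subseteq V$ is the family $\F_{|T}=\{F\cap T:F\in\F\}$. The \emph{arrow relation}
\[
(n,m)\to(a,b)
\]
states that if $|V|=n$ and $|\F|\ge m$, then $|\F_{|T}|\ge b$ for at least one $a$-element set $T$. Logarithms in this paper have base $2$.

\subsection{Background}
The best known arrow relation is the Sauer--Shelah lemma, which settles the case $b=2^a$. The survey \cite{LMRs} describes many others. We study the case $a=n-1$, which measures how many sets must be lost when a single element is deleted.

\begin{problem}[F\"uredi and Pach \cite{FP}; see also {\cite[Problem 3.8]{FT}}]\label{prob}
Let $m(n,s)$ be the largest $m$ such that $(n,m)\to(n-1,m-s)$. Determine $m(s)=\lim_{n\to\infty}m(n,s)/n$.
\end{problem}

The first value, $m(0)=1$, is due to Bondy \cite{B}. All values with $s\le16$ are now known (see the table in \cite{RS}). The last of them was $m(11)=5.3$, found independently by Li, Ma and Rong \cite{LMR} and by Reiher and Sch\"ulke \cite{RS}. For general $s$ there is a lower bound of Frankl. Let $s_2(j)$ be the number of ones in the binary expansion of $j$, and put
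\[
W(N)=\sum_{j=0}^{N-1}\frac1{s_2(j)+1},\qquad W(0)=0.
\]

\begin{theorem}[Frankl \cite{F}]\label{frankl}
For all $s\ge0$ we have $m(s)\ge W(s+1)$. Equality holds when $s+1$ is a power of two.
\end{theorem}

Watanabe and Frankl \cite{WF} determined $m(2^{d-1}-c)$ for $c\in\{0,2\}$, and Piga and Sch\"ulke \cite{PS} did so for $1\le c\le d/4$. The current range is as follows.

\begin{theorem}[Li, Ma and Rong \cite{LMR} for $d\ge50$; Reiher and Sch\"ulke \cite{RS}]
If $1\le c\le d-1$, then $m(2^{d-1}-c)=(2^d-c)/d$.
\end{theorem}

The case $c=d\ge50$ is also settled in \cite{LMR}. In all these results $s$ is within $O(\log s)$ of a power of two. Li, Ma and Rong \cite{LMR} call the determination of $m(s)$ for all $s$ the ultimate question of the subject, and their survey \cite{LMRs} records that the problem is open away from powers of two. Monotonicity and the known values determine $m(s)$ for general $s$ only up to a factor of two.

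\subsection{Our results}
Our main theorem solves Problem~\ref{prob} asymptotically, up to and including the third-order term. For an integer $D\ge2$ put
\begin{equation}\label{params}
d=\lceil\log D\rceil,\qquad a=2D-2^d,\qquad \delta_i=\dist(D,2^i\mathbb Z)\quad(0\le i\le d).
\end{equation}
Writing $x_+=\max\{x,0\}$, define
\[
\Psi(D)=\sum_{i=0}^{d-1}\bigl(W(\delta_i)+W(D-\delta_i)-W(D)\bigr)+\min_{\ell\in\mathbb N^+}\Bigl(W(a)+\frac{W((D-\ell a)_+)-W(D)}{\ell}\Bigr).
\]

\begin{theorem}\label{main}
Let $D=s+1$. As $s\to\infty$,
\[
m(s)=W(D)+\frac{\Psi(D)}{d}+o\Bigl(\frac s{\log^3s}\Bigr).
\]
The term $\Psi(D)/d$ is always $O(s/\log^3s)$. It has order $s/\log^3s$ whenever $s$ is at distance $\Omega(s)$ from every power of two.
\end{theorem}

Thus Frankl's bound is correct to second order for every $s$, and incorrect to third order for almost every $s$. The first two terms have a simple form. Let $\tau(x)=\sum_{r\ge0}\dist(x,2^{-r}\mathbb Z)$ be the Takagi function, which is continuous and nowhere differentiable.

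\begin{corollary}\label{takagi}
Let $\xi\in(\frac12,1]$ be such that $(s+1)/\xi$ is a power of two. Then
\[
m(s)=\frac{2s}{\log s}+2\Bigl(\frac{\tau(\xi)}{\xi}+\log\xi-1\Bigr)\frac{s}{\log^2s}+O\Bigl(\frac s{\log^3s}\Bigr).
\]
\end{corollary}

When $\xi$ is a fixed dyadic rational, the error can be reduced to $o(1)$. Let $n_{j,i}$ be the number of integers in $\{0,\dots,j-1\}$ whose binary expansion contains $2^i$. Let $L_q(k)$ be the maximum of $p_q$ over all real numbers $p_1,\dots,p_q$ satisfying, with $p_0=0$,
\begin{align}
p_{i+j}&\le p_i+p_j&&(i,j\ge1,\ i+j\le q),\label{LP1}\\
(k+1)p_j+\sum_{i\ge0}p_{2n_{j,i}}&\le2j&&(1\le j\le q).\label{LP2}
\end{align}
The size of this linear program depends only on $q$. For large $k$ its value is a rational function of $k$.

\begin{theorem}\label{dyadic}
Fix positive integers $q$ and $c$. As $k\to\infty$,
\[
L_q(k)\,2^k-O(1/k)\le m(q2^k-c)\le L_q(k)\,2^k.
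\]
\end{theorem}

For two infinite families of $q$ we solve the program in closed form.

\begin{corollary}\label{closed}
Fix $r\ge2$ and $c\ge1$. As $k\to\infty$,
\begin{align*}
m(2^{k+r}-2^k-c)&=\frac{2^{k+1}}{k+1}+\frac{2^{k+r+1}-2^{k+2}}{k+r+1}+o(1),\\
m(2^{k+r}+2^k-c)&=\frac{2^{k+1}}{k+1}+\frac{2^{k+r+1}}{k+r+1+2^{1-r}}+o(1).
\end{align*}
\end{corollary}

Finally, for $q=3$ we remove the error altogether.

\begin{theorem}\label{exact}
If $k$ is sufficiently large, then
\[
m(3\cdot2^k-1)=\frac{(6k+10)2^k-2k-4}{(k+1)(k+3)},
\]
and $m(n,3\cdot2^k-1)=n\cdot m(3\cdot2^k-1)$ whenever $(k+1)(k+3)\mid n$.
\end{theorem}

This formula also gives the known values $m(2)=2$ and $m(5)=13/4$. For $k=2$ it gives $16/3$ instead of $m(11)=5.3$, so some restriction on $k$ is needed.

Our constructions glue together initial segments of the colexicographic order of several different sizes, so that their degrees add up correctly. For the lower bounds we use the vertex weights of Frankl \cite{F}. We group the vertices and move weight within the groups, an idea which goes back to the clusters of \cite{PS}, the piles of \cite{LMR} and the conglomerates of \cite{RS}. In those papers a group spans an almost complete power set. Our groups span arbitrary colexicographic families, which we locate with the isoperimetric stability theorem of Ellis, Keller and Lifshitz \cite{EKL}. For Theorem~\ref{dyadic}, the linear program dictates how much weight is moved.

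\medskip\noindent\textbf{Structure of the paper.}
Section~\ref{sec:prelim} contains the constructions and the tools shared by all the proofs. Theorem~\ref{main} is proved in Section~\ref{sec:main}. In Section~\ref{sec:reduce} we deduce Theorems~\ref{dyadic} and~\ref{exact} from Theorem~\ref{aux}, which is proved in Section~\ref{sec:aux}. Section~\ref{sec:end} lists some questions, and Appendix~\ref{app} contains the estimates for $W$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and hereditary families}
A family is \emph{hereditary} if it is closed under taking subsets. The \emph{link} of a vertex $x$ in $\F$ is $\F(x)=\{F\setminus\{x\}:x\in F\in\F\}$, and its \emph{degree} is $d_\F(x)=|\F(x)|$. A \emph{copy} of a family is its image under a relabelling of the vertices.

Frankl \cite{F} showed that arrow relations need only be checked on hereditary families. It follows that $m(n,s)+1$ is the least size of a hereditary family on $n$ vertices with minimum degree at least $s+1$, whenever there is such a family (see \cite[Proposition 2.2]{LMR}). Disjoint unions show that $m(n,s)$ is subadditive in $n$. Hence
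\begin{equation}\label{inf}
\mu(D):=m(D-1)=\inf\Bigl\{\frac{|\F|-1}{|V|}:\F\subseteq2^V\text{ is hereditary with minimum degree at least }D\Bigr\}.
\end{equation}
We set $\mu(0)=0$. If $D\le2^d$, we may restrict \eqref{inf} to families whose members have size at most $d+1$. Indeed, if all larger sets are deleted, each of their vertices still has degree at least $2^d$. Taking disjoint copies, we may also assume that $|V|\ge2d$.

For a family $\G$ let $w(\G)=\sum_{H\in\G}1/(|H|+1)$. The \emph{weight} of a vertex $x$ of $\F$ is $\omega(x)=w(\F(x))$. Double counting gives
\begin{equation}\label{sumw}
\sum_{x\in V}\omega(x)=|\F|-1.
\end{equation}

\subsection{Constructions}
The following lemma says that degrees may be added by identifying vertices, at no extra cost.

\begin{lemma}\label{glue}
Let $\B_1,\dots,\B_t$ be hereditary families on disjoint vertex sets, without isolated vertices. Partition the set of all their vertices into classes $C_1,\dots,C_N$, and let $D_j$ be the sum of the degrees of the vertices in $C_j$. Then for every $D\ge1$,
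\[
N\mu(D)\le\sum_{i=1}^t(|\B_i|-1)+\sum_{j=1}^N\mu((D-D_j)_+).
\]
\end{lemma}

\begin{proof}
We may assume that $D_j\ge D$ for all $j$. To see this, take many copies of the system. Whenever $D_j<D$, add one new vertex to each copy of $C_j$, the new vertices forming copies of a nearly optimal family for $\mu(D-D_j)$.

We identify the vertices of each class by a standard covering construction. Let $I$ be the set of all vertices, and let $\Gamma=\mathbb Z_3^I$ have basis $(\mathbf e_v)_{v\in I}$. For each $i\in[t]$ and $\gamma\in\Gamma$, place a copy of $\B_i$ on $[N]\times\Gamma$ by sending $v\in C_j$ to $(j,\gamma+\mathbf e_v)$. The sum $\mathbf e_v+\mathbf e_{v'}$ determines the multiset $\{v,v'\}$, so two of these copies share at most one vertex. In their union the vertex $(j,\gamma)$ has degree $D_j-(|C_j|-1)$, and the number of non-empty sets is
\[
|\Gamma|\Bigl(\sum_i(|\B_i|-1)-\sum_j(|C_j|-1)\Bigr).
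\]

To make up the lost degree, apply this construction to the following system instead. Take two copies of the given system. For each $j$ add $|C_j|-1$ copies of $2^{[2]}$, each with one vertex in either copy of $C_j$. All degrees are then at least $D$. For each $j$ we have added $3(|C_j|-1)$ non-empty sets, and the identification removes $4(|C_j|-1)$. The lemma follows from \eqref{inf}.
\end{proof}

The next family gives the upper bound in Theorem~\ref{exact}.

\begin{constr}\label{con3}
For $i\in[k+1]$ take a set $Y_i$ of size $k+1$ and two vertices $z_i,z_i'$, all disjoint. Take all subsets of the sets
\[
Y_i\cup\{z_i\},\quad Y_i\cup\{z_i'\},\quad\{z_i,z_i'\}\quad(i\in[k+1]),\qquad\{z_1,\dots,z_{k+1}\},\quad\{z_1',\dots,z_{k+1}'\}.
\]
This family has $(k+1)(k+3)$ vertices, each of degree $3\cdot2^k$, and $(6k+10)2^k-2k-4$ non-empty members.
\end{constr}

\subsection{Colexicographic order}
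Identify an integer $j\ge0$ with the set of those $i$ for which $2^i$ occurs in its binary expansion. Let $\R(N)$ be the family of sets identified with $0,\dots,N-1$. This is the initial segment of length $N$ of the colexicographic order, and $w(\R(N))=W(N)$. Every link in $\R(N)$ is a copy of an initial segment, so \eqref{sumw} gives
\begin{equation}\label{colexsum}
\sum_iW(d_{\R(N)}(i))=N-1\qquad(N\ge1).
\end{equation}
The degree of the vertex $i$ is $n_{N,i}=\frac12(N-\dist(N,2^{i+1}\mathbb Z))$. In the notation \eqref{params}, the family $\R(2D)$ therefore has vertices $0,\dots,d$, and the vertex $i$ has degree $D-\delta_i$. We call $d$ its \emph{top vertex}. Its degree is $D-\delta_d=a$.

\begin{theorem}[Katona \cite{K}]\label{katona}
If $f$ is non-increasing and $\G$ is a hereditary family of size $N$, then $\sum_{H\in\G}f(|H|)\ge\sum_{H\in\R(N)}f(|H|)$.
\end{theorem}

Let $e(\G)$ be the number of pairs of members of $\G$ which differ in exactly one element. If $\G$ is hereditary, then $e(\G)=\sum_{H\in\G}|H|$. Put $h(N)=e(\R(N))=\sum_{j<N}s_2(j)$. The edge-isoperimetric inequality for the cube \cite{Har,Hart} states that $e(\G)\le h(|\G|)$ for every family $\G$. We also use the standard facts
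\[
h(N)\le\tfrac12N\log N,\qquad h(N+N')\ge h(N)+h(N'),\qquad h(2^j+t)=h(2^j)+t+h(t)\quad(t\le2^j).
\]
The edge boundary of $\G\subseteq2^V$ has size $|V||\G|-2e(\G)$, so the stability theorem of \cite{EKL} can be stated as follows.

\begin{theorem}[Ellis, Keller and Lifshitz {\cite[Theorem 1.5]{EKL}}]\label{ekl}
There is an absolute constant $C$ such that for every $\G\subseteq2^V$ of size $N$, some image $\R$ of $\R(N)$ under an automorphism of the cube $2^V$ satisfies $|\G\triangle\R|\le C(h(N)-e(\G))$.
\end{theorem}

\begin{lemma}\label{stab}
If $\G\subseteq2^V$ is hereditary and has size $N\ge1$, then there is a copy $\R\subseteq2^V$ of $\R(N)$ with
\[
|\G\triangle\R|\le C(h(N)-e(\G))\le C(\log N+2)^2(w(\G)-W(N)).
\]
\end{lemma}

\begin{proof}
Take $\R$ from Theorem~\ref{ekl}. If the automorphism flips a coordinate $x$, then $\R$ is closed under adding $x$. As $\G$ is hereditary, flipping $x$ back does not increase $|\G\triangle\R|$. So we may take $\R$ to be a copy of $\R(N)$.

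Let $g_i$ be the number of sets of size at most $i$ in $\G$ minus the corresponding number in $\R(N)$. Then $g_i\ge0$ by Theorem~\ref{katona}, and $g_i=0$ for $i\ge\log N$. The second inequality follows from
\[
h(N)-e(\G)=\sum_ig_i\qquad\text{and}\qquad w(\G)-W(N)=\sum_i\frac{g_i}{(i+1)(i+2)}.\qedhere
\]
\end{proof}

From now on $D$ is large and $d=\lceil\log D\rceil$. A typical member of $\R(D)$ contributes about $2/d$ to $W(D)$, so we write
\[
\oW(N)=W(N)-\frac{2N}d,\qquad\ow(\G)=w(\G)-\frac{2|\G|}d.
\]
The following estimates are proved in Appendix~\ref{app}.

\begin{lemma}\label{West}\
\begin{enumerate}
\item If $N\ge0$, $t\ge1$ and $N+t\le2^{d+4}$, then $|\oW(N+t)-\oW(N)|=O\bigl(td^{-2}\log^3(2^{d+5}/t)\bigr)$.
\item If $N\ge t\ge1$, then $W(N)+W(t)-W(N+t)\ge t/(\log t+2)^2$.
\item $W(D)=(2d^{-1}-2d^{-2})D+2^{d+1}d^{-2}\tau(D/2^d)+O(Dd^{-3})$.
\item Let $k=d-O(1)$ and $u=2^k$, and let $i\ge0$ be a bounded integer. If $|t|\le u/\sqrt d$ and $iu+t\ge0$, then $\oW(iu+t)\ge\oW(iu)+|t|/d^2$.
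\end{enumerate}
\end{lemma}

We call a quantity \emph{negligible} if it is $O(Dd^{-10})$. By part (1), for $0\le N,N'\le2^{d+4}$ we have
\begin{equation}\label{lip}
\oW(N)=O(Dd^{-2}),\qquad|\oW(N)-\oW(N')|=O(d^{-1.4}|N-N'|+Dd^{-10}).
\end{equation}

\subsection{Blocks}\label{sec:blocks}
Let $k$ be an integer such that $K:=d-k$ satisfies $0\le K\le\lceil\log d\rceil$, and put $u=2^k$. Let $\F\subseteq2^V$ be hereditary, with $|V|=n\ge2d$ and with all members of size at most $d+1$.

Call a vertex $x$ \emph{huge} if $d_\F(x)>10D$. In that case
\begin{equation}\label{huge}
\omega(x)\ge\frac{d_\F(x)}{d+1}\ge\frac{3D}d+\frac{d_\F(x)}{2d}.
\end{equation}
We record two more simple facts.
\begin{enumerate}
\item[(F1)] If $x$ is not huge, then only negligibly many members of $\F(x)$ have size greater than $d/2+d^{0.6}$. By Theorem~\ref{katona} it is enough to check this for $2^{[d+4]}$, where it is Chernoff's bound.
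\item[(F2)] For each vertex $z$, the number of vertices $x\neq z$ such that $\Omega(D)$ members of $\F$ contain both $x$ and $z$ is $O(d\cdot d_\F(z)/D)$. This follows by double counting.
\end{enumerate}

\begin{definition}
Let $1\le j\le D/u$. A \emph{block of type $j$} is a family $\B=\{H\cup H':H\subseteq Y,\ H'\in\R\}$, where $Y\subseteq V$ has size $k+1$, and $\R$ is a copy of $\R(j)$ whose vertex set $J\subseteq V$ is disjoint from $Y$. The sets $Y=Y(\B)$ and $J=J(\B)$ are part of the data, and $U(\B)=Y\cup J$. The vertices of $Y$ are \emph{free} and those of $J$ are \emph{special}.
\end{definition}

A block of type $j$ is a copy of $\R(2ju)$, and it need not be contained in $\F$. Its free vertices have degree $ju$. It has at most $K$ special vertices, and their degrees are the non-zero numbers $2un_{j,i}\le ju$. We shall only use blocks in which \emph{every vertex has degree $\Omega(D)$}.

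\begin{definition}
The \emph{zone} and the \emph{error} of a block $\B$ are
\[
\Z(\B)=\{H\subseteq V:|H\cap Y(\B)|\ge0.4d\},\qquad\err(\B)=|\B\setminus\F|+|(\F\cap\Z(\B))\setminus\B|.
\]
A block is \emph{clean} if it has no huge vertex and its error is at most $Dd^{-0.7}$. A \emph{packing} is a collection of clean blocks, any two of which share at most $0.9d$ vertices that are free in both.
\end{definition}

By Chernoff's bound, $|\B\setminus\Z(\B)|$ is negligible. The next lemma is our way of recognizing clean blocks.

\begin{lemma}\label{cleaning}
Let $\A$ be a block, and let $Y'\subseteq Y(\A)$ satisfy $|Y(\A)\setminus Y'|\le0.01d$. Suppose that for every $y\in Y'$ we have $|\A(y)\setminus\F(y)|\le\eta$, and that at most $\eta$ members of $\F\setminus\A$ contain $y$ and meet $Y'$ in at least $0.39d$ vertices. Then $\err(\A)\le5\eta$.
\end{lemma}

\begin{proof}
If $H\in\A\setminus\F$ and $y\in Y'$, then $H\cup\{y\}\in\A\setminus\F$. Hence $|\A\setminus\F|\le2\eta$. Every member of $(\F\cap\Z(\A))\setminus\A$ meets $Y'$ in at least $0.39d$ vertices, so there are at most $(d+1)\eta/(0.39d)\le3\eta$ of them.
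\end{proof}

Fix a packing $\PP$, and let $\PP(x)$ be the set of its blocks having $x$ as a vertex. Two blocks of $\PP$ share at most $0.9d+2K$ vertices, so their intersection is negligible. Each block of $\PP(x)$ contributes $\Omega(D)$ to the degree of $x$, and huge vertices lie in no block of $\PP$. Therefore
\[
|\PP(x)|=O(1)\quad\text{for all }x,\qquad|\PP|=O(n/d).
\]
Define
\begin{gather*}
\nu(x)=\sum_{\B\in\PP(x)}d_\B(x),\qquad\varepsilon(x)=\sum_{\B\in\PP(x)}\err(\B)=O(Dd^{-0.7}),\\
\cS_x=\{H\in\F(x):H\cup\{x\}\notin\Z(\B)\text{ for all }\B\in\PP(x)\}.
\end{gather*}
The family $\cS_x$ is hereditary. It is the part of the link for which the blocks do not account.

\begin{lemma}\label{split}
If $x$ is not huge, then $d_\F(x)=\nu(x)+|\cS_x|+O(Dd^{-0.7})$ and
\[
\ow(\F(x))\ge\sum_{\B\in\PP(x)}\oW(d_\B(x))+\ow(\cS_x)-O(d^{-1.4}\varepsilon(x)+Dd^{-10}).
\]
\end{lemma}

\begin{proof}
The families $\cS_x$ and $\F(x)\cap\B(x)$, for $\B\in\PP(x)$, have negligible pairwise intersections. They cover all but at most $\varepsilon(x)$ members of $\F(x)$. Also $|\B(x)\setminus\F(x)|\le\err(\B)$. This gives the first assertion.

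Each set contributes between $-1$ and $1$ to $\ow$, so the intersections have a negligible effect on the second assertion. By (F1), all but negligibly many uncovered sets contribute at least $-O(d^{-1.4})$. Finally, Theorem~\ref{katona} and \eqref{lip} give
\[
\ow(\F(x)\cap\B(x))\ge\oW(|\F(x)\cap\B(x)|)\ge\oW(d_\B(x))-O(d^{-1.4}\err(\B)+Dd^{-10}).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

We use the notation \eqref{params}. Write $\Psi(D)=\Delta_0+\dots+\Delta_d$, where $\Delta_i=W(\delta_i)+W(D-\delta_i)-W(D)$ for $i<d$, and $\Delta_d$ is the minimum over $\ell$ in the definition of $\Psi$. Note that $\delta_{d-1}$ is the distance from $D$ to the nearest power of two, and that
\begin{equation}\label{deltas}
\delta_i\le\delta_{d-1}=\min\{a/2,\,D-a\}\le D/3\qquad(i<d).
\end{equation}

\begin{lemma}\label{psi}
We have $\delta_{d-1}/(d+2)^2\le\Psi(D)=O(Dd^{-2})$. If $\delta_{d-1}=o(D)$, then $\Psi(D)=o(Dd^{-2})$. If $d-k\to\infty$, then $\sum_{i\le k}\Delta_i=o(Dd^{-2})$.
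\end{lemma}

\begin{proof}
By Lemma~\ref{West}(2), all $\Delta_i$ are non-negative and $\Delta_{d-1}\ge\delta_{d-1}/(d+2)^2$. Let $t_i=\delta_i$ for $i<d$ and $t_d=\min\{a,D-a\}$. Taking $\ell=1$ when $i=d$, we see that
\[
\Delta_i\le\oW(t_i)+\oW(D-t_i)-\oW(D)=O\bigl(t_id^{-2}\log^3(2^{d+5}/t_i)\bigr),
\]
where the right side is read as $0$ if $t_i=0$. Since $t_i\le\min\{2^i,2\delta_{d-1}\}$, the remaining assertions follow by summing over $i$.
\end{proof}

This proves the statements about $\Psi(D)/d$ in Theorem~\ref{main}. Corollary~\ref{takagi} follows from the theorem and Lemma~\ref{West}(3), since $d=\log D-\log\xi$.

\subsection{The upper bound}
Let $f(N)=\mu(N)-W(N)\ge0$, and let $\ell$ attain the minimum in $\Delta_d$. Apply Lemma~\ref{glue} to $\ell$ copies of $\R(2D)$. Put the $\ell$ top vertices into one class, and every other vertex into a class of its own. This gives
\[
(\ell d+1)\mu(D)\le\ell(2D-1)+\ell\sum_{i<d}\mu(\delta_i)+\mu((D-\ell a)_+).
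\]
By \eqref{colexsum} we have $2D-1=W(a)+\sum_{i<d}W(D-\delta_i)$. Subtracting $(\ell d+1)W(D)$ and dividing by $\ell$, we obtain
\[
d\cdot f(D)\le\Psi(D)+\sum_{i<d}f(\delta_i)+f((D-\ell a)_+).
\]
Suppose that $f(N)=O(N/\log^r(2N))$ for all $N\ge1$. Since $\delta_i\le2^i$, it follows that $f(D)\le\Psi(D)/d+O(Dd^{-r-1})$. Power sets show that the hypothesis holds for $r=0$. As $\Psi(D)=O(Dd^{-2})$, it then holds for $r=1,2,3$ in turn. Hence
\begin{equation}\label{upper}
\mu(D)\le W(D)+\Psi(D)/d+O(Dd^{-4}).
\end{equation}

\subsection{The lower bound}
It is enough to prove the lower bound along sequences on which $D/2^d$ tends to a limit $\xi_0\in[\frac12,1]$. If $\xi_0\in\{\frac12,1\}$, it follows from Theorem~\ref{frankl} and Lemma~\ref{psi}. So let $\frac12<\xi_0<1$. Implied constants may now depend on $\xi_0$.

Let $k=d-\lceil\log d\rceil$ and $q=\lfloor D/u\rfloor$, so that $D-qu=O(D/d)$. We use only blocks of type $q$. Such a block $\B$ has $d+1$ vertices $z_0(\B),\dots,z_d(\B)$, where $z_i(\B)$ has degree $D-\delta_i+O(D/d)=\Omega(D)$, and is special exactly when $i>k$.

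Take $\F$ as in Subsection~\ref{sec:blocks}, with minimum degree at least $D$ and $(|\F|-1)/n\le\mu(D)+1$. Put $\sigma(x)=\omega(x)-W(D)$. Then $\sigma(x)\ge0$ by Theorem~\ref{katona}, and \eqref{upper} gives
\begin{equation}\label{total}
\sum_{x\in V}\sigma(x)=O(nDd^{-3}).
\end{equation}
Our task is to show that this sum is at least $n\Psi(D)/d-o(nDd^{-3})$. If $x$ is not huge, then
\begin{equation}\label{sigma}
\sigma(x)\ge\frac{d_\F(x)-D}{d+5}+\bigl(w(\F(x))-W(d_\F(x))\bigr),
\end{equation}
and both terms are non-negative.

Call $x$ \emph{good} if $\sigma(x)\le Dd^{-2.8}$. By \eqref{total}, only $O(nd^{-0.2})$ vertices are not good. By \eqref{huge}, no huge vertex is good, and the degrees of the huge vertices sum to $O(nDd^{-2})$.

Let $x$ be good. Then $d_\F(x)=D+O(Dd^{-1.8})$. Lemma~\ref{stab} gives a copy $\R_x$ of $\R(d_\F(x))$ with $|\F(x)\triangle\R_x|=O(d^2\sigma(x))$. The first $qu$ members of $\R_x$ form the link of $x$ in a block $\A_x$ of type $q$ in which $x$ is free. We have
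\[
|\F(x)\triangle\A_x(x)|=O(Dd^{-0.8}),\qquad\text{and hence}\qquad|\A_x\setminus\F|=O(Dd^{-0.8}).
\]
If $y\in Y(\A_x)$ is also good, then $d_\F(y)=|\A_x(y)|+O(D/d)$, and so
\begin{equation}\label{neighbour}
|\F(y)\triangle\A_x(y)|=O(Dd^{-0.8}).
\end{equation}

Call a good vertex $x$ \emph{central} if $\A_x$ has no huge vertex, and all but at most $0.01d$ of its free vertices are good. In that case $\A_x$ is clean, by \eqref{neighbour} and Lemma~\ref{cleaning}. Let $\PP$ be a maximal packing among the blocks $\A_x$ with $x$ central.

\begin{claim}\label{many}
$|\PP|\ge(1-o(1))n/d$.
\end{claim}

\begin{proof}
If $z\ne x$ is a vertex of $\A_x$, then $\Omega(D)$ members of $\F$ contain both $x$ and $z$. By (F2), only $O(n/d)$ good vertices $x$ have a huge vertex in $\A_x$. Also by (F2), a vertex which is not huge lies in $\A_x$ for only $O(d)$ vertices $x$. So only $O(nd^{-0.2})$ further good vertices fail to be central. Thus $(1-o(1))n$ vertices are central.

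Let $x$ be central. By maximality, some $\B\in\PP$ has $|Y(\B)\cap Y(\A_x)|>0.9d$. By Chernoff's bound, all but negligibly many members of $\A_x$ lie in $\Z(\B)$. Hence $\Omega(D)$ members of $\F\cap\Z(\B)$ contain $x$. As $\err(\B)=o(D)$, we have $x\in U(\B)$. The claim follows because $|U(\B)|=d+1$.
\end{proof}

A vertex may be the top vertex of $\ell$ blocks, with $\ell a$ slightly greater than $D$. We must show that it does not pay to deform the blocks in order to avoid this waste. If $\xi_0$ is not a dyadic rational, put
\[
\beta(\B)=\bigl(a-|\F(z_d(\B))\cap2^{U(\B)}|\bigr)_+\qquad(\B\in\PP).
\]
Otherwise put $\beta(\B)=0$.

\begin{claim}\label{window}
$\sum_{\B\in\PP}\beta(\B)=o(nDd^{-2})$.
\end{claim}

\begin{proof}
Assume that $\xi_0$ is not a dyadic rational. Let $\B\in\PP$ and $z=z_d(\B)$, and let $y\in Y(\B)$ be good. Every vertex of $\R_y$ has degree $\Omega(D)$ in $\F(y)$, so it lies in $U(\B)$ by \eqref{neighbour}. Write
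\[
\G=\{H\in\F(y):z\in H\subseteq U(\B)\},\qquad d_\F(y)=2^{d-1}+\alpha,\qquad|\G|=\alpha-t.
\]
Then $a/2\le\alpha\le a/2+o(D)$, and $|t|=o(D)$ by \eqref{neighbour}. Each $H\in\G$ gives two members of $\F(z)\cap2^{U(\B)}$, namely $H\setminus\{z\}$ and $(H\setminus\{z\})\cup\{y\}$. Hence $\beta(\B)\le2t_+$.

Suppose that $t>0$. A pair counted by $e(\F(y))$ with exactly one member $H$ in $\G$ is either $\{H,H\setminus\{z\}\}$, or $\{H,H\cup\{v\}\}$ with $v\notin U(\B)$. A pair of the second kind is determined by its larger set, which lies outside $\R_y$. Therefore
\[
e(\F(y))\le h(\alpha-t)+h(2^{d-1}+t)+(\alpha-t)+|\F(y)\setminus\R_y|.
\]
Expanding $h(2^{d-1}+t)$ and $h(2^{d-1}+\alpha)$, and using Lemma~\ref{stab}, we obtain
\[
h(\alpha)-h(\alpha-t)-h(t)\le h(d_\F(y))-e(\F(y))+|\F(y)\setminus\R_y|=O(d^2\sigma(y)).
\]

Fix $r$. When $D$ is large, all numbers $j/2^d$ with $\alpha-t\le j<\alpha$ have the same first $r$ binary digits as $\xi_0-\frac12$. Suppose that $b_r$ of these digits are ones. The remaining digits of these $j$ form $t$ consecutive integers, whose digit sums total at least $h(t)$ by superadditivity. So $h(\alpha)-h(\alpha-t)-h(t)\ge b_rt$. Since $b_r\to\infty$ as $r\to\infty$, we conclude that $\beta(\B)=o(d^2\sigma(y))$, uniformly in $\B$ and $y$.

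Each block of $\PP$ has at least $d/2$ good free vertices, and each vertex lies in $O(1)$ blocks. Averaging over $y$ gives $\sum_\B\beta(\B)=o(d\sum_y\sigma(y))$, and the claim follows from \eqref{total}.
\end{proof}

\begin{claim}\label{cost}
Suppose that $z$ is special in some block of $\PP$. For $\B\in\PP(z)$ define $i(\B)$ by $z=z_{i(\B)}(\B)$. Then
\[
\sigma(z)\ge\sum_{\B\in\PP(z)}\Delta_{i(\B)}-\frac2d\sum_{\B\in\PP(z):\,i(\B)=d}\beta(\B)-O(Dd^{-2.1}).
\]
\end{claim}

\begin{proof}
The first sum is $O(Dd^{-2})$. By \eqref{sigma} we may therefore assume that $d_\F(z)\le D+Dd^{-0.7}$. Put $T=\sum_{\B\in\PP(z)}(D-\delta_{i(\B)})$. By Lemma~\ref{split},
\[
T\le D+O(Dd^{-0.7})\qquad\text{and}\qquad|\cS_z|=(D-T)_++O(Dd^{-0.7}).
\]
By \eqref{deltas}, two terms of $T$ with $i(\B)<d$ sum to at least $4D/3$. One such term and a term $a$ sum to at least $D+a/2$. So either $z$ lies in just one block, or $z$ is the top vertex of all its blocks. Lemma~\ref{split}, Theorem~\ref{katona} and \eqref{lip} give
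\[
\omega(z)\ge\sum_{\B\in\PP(z)}W(D-\delta_{i(\B)})+W((D-T)_+)+\frac2d\bigl(d_\F(z)-\max\{T,D\}\bigr)-O(Dd^{-2.1}).
\]
In both cases, the first two terms sum to at least $W(D)+\sum_\B\Delta_{i(\B)}$. This proves the claim if $T\le D$.

If $T>D$, then $z$ is the top vertex of $\ell\ge2$ blocks, and $\ell a=T=D+o(D)$. Hence $\xi_0=\ell/(2\ell-1)$, which is not a dyadic rational. The families $2^{U(\B)}$ with $\B\in\PP(z)$ have negligible pairwise intersections. So $d_\F(z)\ge T-\sum_\B\beta(\B)-O(Dd^{-10})$, and the claim follows.
\end{proof}

Sum Claim~\ref{cost} over the $O(|\PP|\log d)$ vertices to which it applies, and use $\sigma\ge0$ for the others. By Lemma~\ref{psi} and Claims~\ref{many} and~\ref{window},
\[
\sum_{x\in V}\sigma(x)\ge|\PP|\Bigl(\sum_{i>k}\Delta_i-o(Dd^{-2})\Bigr)-o(nDd^{-3})\ge\frac{n\Psi(D)}d-o(nDd^{-3}).
\]
Together with \eqref{sumw} and \eqref{upper}, this proves Theorem~\ref{main}.\qed

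\section{Proof of Theorems~\ref{dyadic} and~\ref{exact}: reducing to Theorem~\ref{aux}}\label{sec:reduce}

In this section and the next, $q$ and $c$ are fixed, $k$ is large, $u=2^k$ and $D=qu$. Implied constants may depend on $q$ and $c$. In particular $K=d-k=O(1)$.

\subsection{The linear program}
The program \eqref{LP1}--\eqref{LP2} is feasible, and it is bounded because $p_q\le qp_1\le2q/(k+1)$. Its feasible region contains no line, so the maximum is attained at a vertex. Each choice of $q$ constraints defines a candidate vertex whose coordinates are rational functions of $k$. Hence $L_q(k)$ is a rational function of $k$ for large $k$.

\begin{lemma}\label{LPupper}
$\mu(qu)\le L_q(k)u$.
\end{lemma}

\begin{proof}
By duality there are integers $N\ge1$, $x_j\ge0$ and $y_{ij}\ge0$ with the following property. The sum of $x_j$ times \eqref{LP2} and $y_{ij}$ times \eqref{LP1}, over all indices, is the inequality $Np_q\le NL_q(k)$. In particular $\sum_j2jx_j=NL_q(k)$.

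Take $x_j$ copies of $\R(2ju)$ for each $j$, and start with every vertex in a class of its own. For $t=2,\dots,q$ in turn, and for all $i+j=t$, merge $y_{ij}$ classes of total degree $iu$ with $y_{ij}$ other classes of total degree $ju$, in pairs. For $i<q$ the coefficient of $p_i$ vanishes, so the classes of total degree $iu$ are exactly used up by the later steps. We end with $N$ classes, each of total degree $qu$. Now apply Lemma~\ref{glue}.
\end{proof}

As $m(s)$ is non-decreasing, this gives the upper bound in Theorem~\ref{dyadic}. Corollary~\ref{closed} follows from that theorem and the next lemma.

\begin{lemma}\label{solve}
Let $r\ge2$. Suppose that $q=2^r-1$ and $\beta=r$, or that $q=2^r+1$ and $\beta=r+2^{1-r}$. Then
\[
L_q(k)=\frac2{k+1}+\frac{2(q-1)}{k+1+\beta}.
\]
\end{lemma}

\begin{proof}
In both cases $\beta=2h(q)/(q-1)$, and every non-zero number $2n_{q,i}$ divides $q-1$. So \eqref{LP1} and \eqref{LP2} give $(k+1)p_q+\beta p_{q-1}\le2q$. Since $p_{q-1}\ge p_q-p_1$ and $p_1\le2/(k+1)$, the stated value is an upper bound.

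For the lower bound take $p_{2i}=4i/(k+1+\beta)$ and $p_{2i+1}=p_{2i}+2/(k+1)$. Then \eqref{LP1} holds, and \eqref{LP2} becomes $h(j)\le\beta\lfloor j/2\rfloor$. For $j=q$ this is an equality. For $j\le2^r$ it holds because $\R(j)$ has at most $r$ vertices, each of degree at most $\lfloor j/2\rfloor$.
\end{proof}

Fix an optimal solution of the program. Put $P_i=up_i$ and $M=P_q=L_q(k)u$.

\begin{lemma}\label{prices}
For $1\le i\le q$ we have $W(iu)-O(ud^{-2})\le P_i\le W(iu)+O(ud^{-3})$.
\end{lemma}

\begin{proof}
Let $\pi_i=P_i-W(iu)$ for $0\le i\le q$, and let $\pi=\max_i\pi_i\ge0$. The numbers $W(iu)/u$ are feasible by Lemma~\ref{West}(2) and \eqref{colexsum}, so $\pi_q\ge0$. By \eqref{LP1} and \eqref{lip},
\[
\pi_i\ge\pi_q-\pi_{q-i}-O(ud^{-2})\ge-\pi-O(ud^{-2}).
\]
By \eqref{LP2} and \eqref{colexsum}, we have $(k+1)\pi_j+\sum_i\pi_{2n_{j,i}}\le1$ for all $j$. Therefore $(k+1)\pi\le1+K(\pi+O(ud^{-2}))$, which gives $\pi=O(ud^{-3})$.
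\end{proof}

\subsection{Perfect vertices}
Let $\F$ be as in Subsection~\ref{sec:blocks}, with minimum degree greater than $D-c$. Let $\PP$ be a maximal packing among all blocks of types $1,\dots,q$. Every vertex of such a block has degree at least $u=\Omega(D)$.

We move weight within each block $\B\in\PP$. For a special vertex $z$ put
\[
\theta(z,\B)=P_{d_\B(z)/u}-W(d_\B(z)).
\]
Give all free vertices $y$ the same value $\theta(y,\B)$, chosen so that $\sum_{x\in U(\B)}\theta(x,\B)=0$. Define
\[
\omega^*(x)=\omega(x)+\sum_{\B\in\PP(x)}\theta(x,\B),\qquad v(x,\B)=W(d_\B(x))+\theta(x,\B).
\]
Then $\sum_x\omega^*(x)=|\F|-1$. By Lemma~\ref{prices}, \eqref{LP2} and \eqref{colexsum},
\begin{equation}\label{values}
v(x,\B)\ge P_{d_\B(x)/u}-\frac1{k+1},\qquad
\theta(x,\B)=\begin{cases}O(ud^{-3})&\text{if $x$ is free,}\\O(ud^{-2})&\text{if $x$ is special.}\end{cases}
\end{equation}

Call $x$ \emph{tight} if $d_\F(x)\le D+Dd^{-0.7}$. Since $\nu(x)$ is a multiple of $u$, Lemma~\ref{split} shows that for every tight $x$ there is an integer $i(x)\ge0$ with
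\begin{equation}\label{tight}
\nu(x)=D-i(x)u,\qquad|\cS_x|=i(x)u+O(ud^{-0.7}).
\end{equation}

\begin{definition}
A vertex $x$ is \emph{ideal} if it is tight, $i(x)=0$, and $x$ is free in at most one block of $\PP$. An ideal vertex $x$ is \emph{perfect} if all vertices of all blocks in $\PP(x)$ are ideal. A vertex which is not perfect is \emph{imperfect}.
\end{definition}

For an ideal vertex $x$, we record how its link differs from what the blocks predict. Let
\[
\X_x=\F(x)\setminus\bigcup_{\B\in\PP(x)}\B(x),\qquad t(x)=|\X_x|,\qquad g(x)=\sum_{\B\in\PP(x)}|\B(x)\setminus\F(x)|.
\]
Both $t(x)$ and $g(x)$ are $O(ud^{-0.7})$. Let $\kappa(x)=\sum_{\B\in\PP(x)}|\F(x)\cap\B(x)|-|\F(x)\setminus\X_x|$ be the amount of overlap, which is negligible.

\begin{lemma}\label{ideal}
There is a constant $C'$ such that the following hold for every ideal vertex $x$.
\begin{enumerate}
\item If $t=t(x)\ge1$, then $\ow(\X_x)\ge t\bigl((C'+\frac12\log t)^{-1}-2/d\bigr)\ge t/d^2$.
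\item For $\B\in\PP(x)$ we have $\ow(\F(x)\cap\B(x))\ge\oW(d_\B(x))+|\B(x)\setminus\F(x)|/d^2$.
\item $\omega^*(x)\ge M+(t(x)+g(x))/d^2-\kappa(x)-O(1/d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A minimal set outside $\B(x)$ has size at most $K+1$. So for each $H\notin\B(x)$ there are at most $K+1$ vertices $y\in H$ with $H\setminus\{y\}\in\B(x)$. Hence
\[
\sum_{H\in\X_x}|H|\le e(\X_x)+O(t)\le\tfrac12t\log t+O(t).
\]
Jensen's inequality gives the first bound in (1). The second holds because $\log t\le d-0.7\log d+O(1)$. Part (2) follows from Theorem~\ref{katona} and Lemma~\ref{West}(4).

Since $d_\F(x)>\nu(x)-c$, parts (1) and (2) give
\[
\omega^*(x)\ge\sum_{\B\in\PP(x)}v(x,\B)+\frac{t(x)+g(x)}{d^2}-\kappa(x)-\frac{2c}d.
\]
The sum is at least $M-O(1/d)$ by \eqref{values} and \eqref{LP1}.
\end{proof}

The following theorem says that imperfect vertices are expensive on average. We prove it in Section~\ref{sec:aux}.

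\begin{theorem}\label{aux}
Let $I$ be the set of imperfect vertices. Then $\sum_{x\in I}\omega^*(x)\ge(M+ud^{-5})|I|$.
\end{theorem}

\begin{proof}[\bf Proof of Theorem~\ref{dyadic} (assuming Theorem~\ref{aux})]
Let $x$ be perfect. No vertex is free in two blocks of $\PP(x)$, so any two of these blocks share at most $2K$ vertices. Hence $\kappa(x)=O(1)$. Moreover, $\kappa(x)=0$ unless $x$ lies in two blocks, and then $x$ is special in one of them. There are at most $K|\PP|=O(n/d)$ such vertices. By Lemma~\ref{ideal}(3) and Theorem~\ref{aux},
\[
|\F|-1=\sum_{x\in V}\omega^*(x)\ge n(M-O(1/d)).
\]
Together with \eqref{inf} and Lemma~\ref{LPupper}, this proves the theorem.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{exact} (assuming Theorem~\ref{aux})]
Take $q=3$ and $c=1$. Since $W(u)=(2u-1)/(k+1)$, the claimed value is
\[
M^*=\frac{6u-2+2W(u)}{k+3},
\]
and $M^*\le M$ by Lemma~\ref{solve}. Disjoint copies of Construction~\ref{con3} give the upper bounds. It remains to prove that $|\F|-1\ge M^*n$.

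Special vertices have even multiples of $u$ as degrees, so a degree $u$ can only come from a block of type $1$, where all vertices are free. Hence an ideal vertex is either free in a block of type $3$ and in no other block, or lies in exactly two blocks, being special in one of them and free in the other, which has type $1$. In particular, the free vertices of a block of type $2$ are not ideal. So each perfect vertex lies in exactly one block of type $3$.

Call a block of type $3$ \emph{perfect} if all its vertices are perfect. These blocks are vertex-disjoint. Only $O(d|I|)$ perfect vertices lie outside them, and each of these has $\omega^*(x)\ge M-O(1)$. This loss is covered by Theorem~\ref{aux}. So it suffices to show that the total of $\omega^*$ over each perfect block $\B$ is at least $(k+3)M^*$. The transfers within $\B$ sum to zero, and those within blocks of type $1$ vanish. Thus we need
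\begin{equation}\label{goal3}
\sum_{x\in U(\B)}\omega(x)\ge6u-2+2W(u).
\end{equation}

Write $Y=Y(\B)$ and $J(\B)=\{z,z'\}$. The maximal members of $\B$ are $Y\cup\{z\}$ and $Y\cup\{z'\}$. The vertex $z$ also lies in a block $2^{Y_z\cup\{z\}}$ of type $1$, where $|Y_z|=k$. The sets $Y$ and $Y_z$ are disjoint, so the two predicted parts $2^Y$ and $2^{Y_z}$ of $\F(z)$ share only $\emptyset$. The same holds for $z'$. Define
\[
\gamma(x)=\begin{cases}\omega(x)-W(3u)&\text{if }x\in Y,\\\omega(x)-(W(2u)+W(u)-1)&\text{if }x\in\{z,z'\}.\end{cases}
\]
By \eqref{colexsum}, inequality \eqref{goal3} is equivalent to $\sum_{x\in U(\B)}\gamma(x)\ge1$.

All degrees are at least $3u$, so $t(x)\ge g(x)$ for $x\in Y$, and $t(x)\ge g(x)+1$ for $x\in\{z,z'\}$. By Lemma~\ref{ideal},
\[
\gamma(x)\ge w(\X_x)-2g(x)/d\ge\ow(\X_x)\ge0.
\]
Lemma~\ref{ideal}(1) also shows that $\ow(\X_x)\ge1$ once $t(x)$ exceeds a suitable constant. Therefore
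\begin{equation}\label{gain}
\gamma(x)\ge\min\{1,\,w(\X_x)-o(1)\}.
\end{equation}

Consider $z$. A member of $\X_z$ either has a vertex outside $Y\cup Y_z$, or meets both $Y$ and $Y_z$. In either case, a member of size at least $3$ contains two members of size at most $2$. So if $t(z)\ge2$, then $w(\X_z)\ge2/3$, and $\gamma(z)\ge1/2$ by \eqref{gain}. If $t(z)=1$, then $g(z)=0$, and the member of $\X_z$ is either a singleton or a pair $\{y,y'\}$ with $y\in Y$ and $y'\in Y_z$. Then $\gamma(z)\ge1/2$ or $\gamma(z)\ge1/3$, respectively. The same applies to $z'$.

We are done unless the last case occurs, say for $z$. Then $\{z,y'\}\in\X_y$. If $g(y)=0$, then $\gamma(y)\ge1/3$, and $\gamma(y)+\gamma(z)+\gamma(z')\ge1$. If $g(y)\ge1$, then $Y\cup\{z\}$ or $Y\cup\{z'\}$ is missing from $\F$. So every $x\in Y$ has $t(x)\ge g(x)\ge1$. A minimal member of $\X_x$ is a singleton or $\{z,z'\}$, so \eqref{gain} gives $\gamma(x)\ge1/4$ for all $x\in Y$. This proves \eqref{goal3}.
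\end{proof}

\section{Proof of Theorem~\ref{aux}: average weight of imperfect vertices}\label{sec:aux}

In this section put $\sigma(x)=\omega^*(x)-M$. We divide the vertices which are not ideal into three kinds. The first kind are the huge vertices. A vertex $x$ is \emph{stray} if it is tight, $i(x)\ge1$, and $x$ is free in no block of $\PP$. A vertex is \emph{rich} if it is not ideal, huge or stray. For tight $x$, let $\rho(x)$ be the minimum of $|\cS_x\triangle\R|$ over all copies $\R\subseteq2^{V\setminus\{x\}}$ of $\R(i(x)u)$.

\begin{lemma}\label{kinds}\
\begin{enumerate}
\item If $x$ is huge, then $\sigma(x)\ge d_\F(x)/(2d)$.
\item If $x$ is rich, then $\sigma(x)\ge\Omega(ud^{-2})$.
\item If $x$ is stray, then $\sigma(x)\ge\Omega(\rho(x)d^{-2})-O(ud^{-3})-O(d^{-1.4}\varepsilon(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Huge vertices lie in no block of $\PP$, and $M\le3D/d$. So (1) follows from \eqref{huge}. If $x$ is neither huge nor tight, then $\omega(x)\ge W(d_\F(x))\ge W(D)+\Omega(ud^{-1.7})$. In this case (2) follows from \eqref{values} and Lemma~\ref{prices}.

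Let $x$ be tight, and put $i=i(x)$. By Lemma~\ref{stab}, Lemma~\ref{West}(4) and \eqref{tight}, we have $\ow(\cS_x)\ge\oW(iu)+\Omega(\rho(x)d^{-2})$. Since $d_\F(x)>\nu(x)+iu-c$, Lemma~\ref{split} gives
\begin{equation}\label{star}
\omega^*(x)\ge\sum_{\B\in\PP(x)}v(x,\B)+W(iu)+\Omega(\rho(x)d^{-2})-O(d^{-1.4}\varepsilon(x)+Dd^{-10}).
\end{equation}
By \eqref{values} and Lemma~\ref{prices}, each of the terms $v(x,\B)$ and $W(iu)$ is at least the corresponding $P_j$ minus $O(ud^{-3})$. The indices $j$ sum to $q$, so (3) follows from \eqref{LP1}.

If $x$ is rich, then either $x$ is free in two blocks, or $x$ is free in one block and $i\ge1$. By \eqref{values}, two of the terms in \eqref{star} are then at least $W(ju)-O(ud^{-3})$ and $W(j'u)-O(ud^{-3})$, where $j,j'\ge1$ are their indices. By Lemmas~\ref{West}(2) and~\ref{prices}, their sum is at least $P_{j+j'}+\Omega(ud^{-2})$. As $d^{-1.4}\varepsilon(x)=O(ud^{-2.1})$, part (2) follows from \eqref{LP1}.
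\end{proof}

We must pay for the two negative terms in Lemma~\ref{kinds}(3). Call a stray vertex $x$ \emph{needy} if $\rho(x)\le ud^{-0.8}$. Let $N_0$ be the number of vertices which are rich, or stray but not needy. Put
\[
\Lambda=\frac1u\sum_{z\text{ huge}}d_\F(z),\qquad T=\sum_{y\in I,\ y\text{ ideal}}(t(y)+g(y)).
\]

\begin{lemma}\label{errors}
$\sum_{x\text{ stray}}\varepsilon(x)=O\bigl((N_0ud^{-0.7}+T)/d\bigr)$.
\end{lemma}

\begin{proof}
A block of $\PP$ has at most $K$ stray vertices. So it suffices to bound the sum of $\err(\B)$ over the blocks $\B\in\PP$ having a stray vertex. A free vertex of $\B$ is ideal or rich. The blocks with at least $0.1d$ rich free vertices number $O(N_0/d)$, and they contribute $O(N_0ud^{-1.7})$.

Let $\B$ be one of the other blocks, and let $Y'$ be the set of its ideal free vertices. They are imperfect, they are free in no other block, and $|Y'|\ge0.6d$. For each $y\in Y'$, at least half of the members of $\B\setminus\F$ contain $y$, so $g(y)\ge|\B\setminus\F|/2$. A member $H$ of $(\F\cap\Z(\B))\setminus\B$ contains at least $0.3d$ vertices of $Y'$. Another block of $\PP$ has at most $K$ vertices in $Y'$, so $H$ lies in no block of $\PP$. Thus $H\setminus\{y\}\in\X_y$ for all $y\in H\cap Y'$. Altogether,
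\[
0.3d\cdot\err(\B)\le\sum_{y\in Y'}(t(y)+g(y)).
\]
The sets $Y'$ belonging to different blocks are disjoint, and the lemma follows.
\end{proof}

\begin{lemma}\label{needy}
The number of needy vertices is $O(N_0+d\Lambda)$.
\end{lemma}

\begin{proof}
For each needy $x$ choose a block $\A_x$ of type $i(x)$, with $x$ free, such that $|\cS_x\triangle\A_x(x)|\le ud^{-0.8}$. Then $\Omega(u)$ members of $\F$ contain $x$ together with any given vertex of $\A_x$.

\begin{claim}\label{nested}
Let $x$ be needy and $y\in Y(\A_x)\setminus\{x\}$. Then $y$ is not ideal. If $y$ is needy, then $\A_x\subseteq\A_y$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{nested}]
Let $\mathcal H$ be the family of members of $\A_x$ containing $x$ and $y$, so that $|\mathcal H|\ge u/2$. All but $ud^{-0.8}$ members $H$ of $\mathcal H$ satisfy $H\setminus\{x\}\in\cS_x$. If such a set lies in a block $\B\in\PP$, then $\B\in\PP(x)$ and $H\in\B\setminus\Z(\B)$. This happens for only negligibly many $H$. So all but $o(u)$ members of $\mathcal H$ lie in $\F$ and in no block of $\PP$. An ideal vertex $y$ has $t(y)=o(u)$, so $y$ is not ideal.

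Suppose that $y$ is needy. As $\varepsilon(y)=o(u)$, all but $o(u)$ members $H$ of $\mathcal H$ satisfy $H\setminus\{y\}\in\cS_y$. Hence $|\mathcal H\setminus\A_y|=o(u)$. If $\A_x\not\subseteq\A_y$, take a minimal member $H_0$ of $\A_x\setminus\A_y$. Then $|H_0|\le K+1$. All sets $H_0\cup\{x,y\}\cup H'$ with $H'\subseteq Y(\A_x)$ lie in $\mathcal H\setminus\A_y$, and there are $\Omega(u)$ of them. This is a contradiction.
\end{proof}

\begin{claim}\label{escape}
Let $x$ be needy, and let $Y'$ be the set of needy vertices $y\in Y(\A_x)$ with $i(y)=i(x)$. Then $\A_x$ has a huge vertex, or $|Y(\A_x)\setminus Y'|>0.01d$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{escape}]
Suppose not. For $y\in Y'$, the families $\A_y$ and $\A_x$ have the same size, so they coincide by Claim~\ref{nested}. Hence $|\cS_y\triangle\A_x(y)|\le ud^{-0.8}$.

Let $H\in\F\setminus\A_x$ contain $y$ and meet $Y'$ in at least $0.39d$ vertices. By (F1), only negligibly many such sets have size greater than $0.7d$. No vertex of $Y'$ is free in a block of $\PP$. So if $|H|\le0.7d$, then $H$ lies in the zone of no block of $\PP$, and $H\setminus\{y\}\in\cS_y\setminus\A_x(y)$.

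Lemma~\ref{cleaning} now gives $\err(\A_x)=O(ud^{-0.8})$, so $\A_x$ is clean. Moreover, $|Y(\A_x)\cap Y(\B)|\le0.01d$ for every $\B\in\PP$. This contradicts the maximality of $\PP$.
\end{proof}

For $1\le i\le q$, let $N_i$ be the number of needy vertices $x$ with $i(x)=i$. By (F2), the block $\A_x$ has a huge vertex for only $O(d\Lambda)$ needy vertices $x$. For any other needy $x$ with $i(x)=i$, the two claims show that more than $0.01d$ vertices of $\A_x$ are counted by $N_0+\sum_{j>i}N_j$. By (F2), each of these vertices lies in $\A_x$ for only $O(d)$ vertices $x$. Therefore
\[
N_i=O\Bigl(N_0+d\Lambda+\sum_{j>i}N_j\Bigr).
\]
Since $q$ is fixed, the lemma follows by downward induction on $i$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{aux}]
Let $N'$ be the number of vertices which are not ideal. By Lemma~\ref{needy}, $N'=O(N_0+d\Lambda)$. Lemmas~\ref{kinds}, \ref{errors} and~\ref{needy} give
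\begin{align*}
\sum_{x\text{ not ideal}}\sigma(x)&\ge\Omega(N_0ud^{-2.8})+\frac{u\Lambda}{2d}-O\bigl((N_0+d\Lambda)ud^{-3}\bigr)-O(N_0ud^{-3.1}+Td^{-2.4})\\
&\ge N'ud^{-3}-Td^{-2}.
\end{align*}
Every imperfect ideal vertex shares a block with a vertex which is not ideal, so $|I|=O(dN')$. By Lemma~\ref{ideal}(3), the sum of $\sigma$ over the imperfect ideal vertices is at least $Td^{-2}-O(|I|ud^{-10})$. Adding the two bounds, we obtain
\[
\sum_{x\in I}\sigma(x)\ge\Omega(|I|ud^{-4})-O(|I|ud^{-10})\ge|I|ud^{-5}.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:end}

We have determined $m(s)$ to third order for all $s$, up to $o(1)$ when $s=q2^k-c$ with $q$ and $c$ fixed, and exactly when $s=3\cdot2^k-1$ with $k$ large. An exact formula for all $s$ remains open.

Theorem~\ref{aux} holds for every $q$. What is left of the exact problem for $s=q2^k-1$ is to decide how the blocks around perfect vertices should overlap, and which few sets should be added or removed. For $q=3$ such blocks have no common member with two or more elements. For larger $q$, two special vertices of a block can lie in a common member of it, and our argument does not resolve the resulting choices.

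\begin{question}
For fixed $q$, does $k\bigl(L_q(k)2^k-m(q2^k-1)\bigr)$ converge as $k\to\infty$? If so, what is the limit?
\end{question}

The limit is $1\cdot$ for $q=1$ by Theorem~\ref{frankl}, and $2$ for $q=3$ by Theorem~\ref{exact}. It would also be interesting to know how fast $q$ may grow with $k$ in Theorem~\ref{dyadic}, and whether the formula in Theorem~\ref{exact} already holds for small $k\ge3$.

\appendix
\section{Proof of Lemma~\ref{West}}\label{app}

Let $\varphi(b,f)$ be the expectation of $1/(1+f+X)$, where $X$ is binomial with parameters $b$ and $\frac12$. Let $0\le b\le d+4$, put $g=d+5-b$, and suppose that $0\le f\le g$. We first show that
\begin{equation}\label{phi}
\varphi(b,f)=\frac2d-\frac{2(2f+b-d+1)}{d^2}+O\Bigl(\frac{g^3}{d^3}\Bigr).
\end{equation}
This is trivial if $g\ge d/4$. Otherwise put $\lambda=1+f+b/2$ and $Z=X-b/2$, and take expectations in
\[
\frac1{\lambda+Z}=\frac1\lambda-\frac Z{\lambda^2}+\frac{Z^2}{\lambda^3}-\frac{Z^3}{\lambda^4}+\frac{Z^4}{\lambda^4(\lambda+Z)}.
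\]
The odd moments of $Z$ vanish, and $\mathbb EZ^2=b/4$. The last term has expectation $O(d^{-3})$, since $\mathbb EZ^4=O(d^2)$ and $X<b/4$ has exponentially small probability. Expanding $\lambda$ around $d/2$ gives \eqref{phi}.

\medskip\noindent\emph{Parts (1) and (3).}
The interval $[N,N+t)$ is a disjoint union of dyadic intervals, with at most two of each length $2^b\le t$. On one of length $2^b$, the digit sum is distributed as $f+X$ for some $f\le d+4-b$. Summing \eqref{phi} over these intervals gives part (1). For $N=0$ and $t=D$ it gives
\[
W(D)=\Bigl(\frac2d-\frac2{d^2}\Bigr)D-\frac4{d^2}\Bigl(h(D)-\frac{Dd}2\Bigr)+O(Dd^{-3}).
\]
Part (3) now follows from Trollope's formula \cite{T}, in the form
\[
h(D)=\sum_{i<d}n_{D,i}=\frac{Dd}2-\frac12\sum_{i=1}^d\dist(D,2^i\mathbb Z)=\frac{Dd}2-2^{d-1}\tau(D/2^d).
\]

\medskip\noindent\emph{Part (2).}
Let $z$ be a new vertex. The family $\R(N)\cup\{H\cup\{z\}:H\in\R(t)\}$ is hereditary and has $N+t$ members. By Theorem~\ref{katona},
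\[
W(N+t)\le W(N)+\sum_{H\in\R(t)}\frac1{|H|+2}\le W(N)+W(t)-\frac t{(\log t+2)^2}.
\]

\medskip\noindent\emph{Part (4).}
If $t>0$, then Jensen's inequality gives
\[
W(iu+t)-W(iu)\ge\frac t{1+s_2(i)+\frac12\log t}\ge\frac t{d/2-1}\ge\Bigl(\frac2d+\frac1{d^2}\Bigr)t.
\]
If $t<0$, put $f=\lfloor\frac12\log d\rfloor$, so that $|t|\le2^{k-f}$. For $0\le j<|t|$ we have $s_2(iu-1-j)\ge k-s_2(j)$. The function $H\mapsto1/(1+k-|H|)$ is increasing, and $\R(|t|)$ is a hereditary subfamily of the cube $\R(2^{k-f})$. By the Harris--Kleitman correlation inequality, the average of this function over $\R(|t|)$ is at most its average over the cube, which is $\varphi(k-f,f)$. By \eqref{phi},
\[
\frac{W(iu)-W(iu+t)}{|t|}\le\frac2d-\frac{2(f+k-d+1)}{d^2}+O\Bigl(\frac{\log^3d}{d^3}\Bigr)\le\frac2d-\frac1{d^2}.
\]
This completes the proof.\qed

\end{document}
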